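\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{applemma}{Lemma}
\renewcommand{\theapplemma}{A\arabic{applemma}}
\newcommand{\cT}{\mathcal T}
\newcommand{\R}{\mathbb R}

\begin{document}

\title{Mean exit time and the sharp form of P\'olya's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how large the $L^1$-norm of the mean exit time of Brownian motion can be when the principal Dirichlet eigenvalue is prescribed. The answer is an explicit function, approached by finely perforated balls. It is the exact bound for subsets of a ball in every dimension, and for sets with prescribed diameter or prescribed surface area of the convex hull in dimensions two and three. For large eigenvalues it is also the exact bound when the volume of the convex hull is prescribed, in every dimension, and when the enclosed area is prescribed, in the plane.
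\end{abstract}

\maketitle

\section{Introduction}

Inequalities between the principal frequency and the torsional rigidity of a domain go back to P\'olya and Szeg\H o \cite{PS}. The best lower bound for one of these quantities in terms of the other was found by Kohler-Jobin \cite{KJ}. This paper is concerned with the best upper bound.

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded open set with principal Dirichlet eigenvalue $\lambda_1(\Omega)$, and let $\tau$ be the exit time from $\Omega$ of Brownian motion with generator $\Delta$. The torsional rigidity is the first exit time moment,
\[
T_1(\Omega)=\int_\Omega\mathbb E^x[\tau]\,dx,
\]
and P\'olya's inequality states that
\begin{equation}\label{polya}
\lambda_1(\Omega)T_1(\Omega)\le|\Omega|.
\end{equation}
Dryden, Langford and McDonald \cite{DLM} extended \eqref{polya} to higher moments and to Riemannian manifolds. Van den Berg, Ferone, Nitsch and Trombetti \cite{BFNT} added a remainder term and showed, by means of perforated domains, that the constant $1$ cannot be lowered. Behind these results lies the problem of finding the largest value of $T_1$ that is compatible with a given $\lambda_1$ and a given size. This is the upper boundary of the Blaschke--Santal\'o diagram studied in \cite{BBV}, \cite{BBP}, \cite{BP}, \cite{LZ}; the perimeter constraint is considered in \cite{ANTV}. Bucur, Lamboley, Nahon and Prunier \cite{BLNP} proved that the ball maximizes $\lambda_1T_1^q$ at fixed volume for large $q$ (see also \cite{BBG}), and Deng \cite{De} found the best constant in \eqref{polya} for convex planar $\Omega$. To our knowledge, the upper boundary has not been identified for $n\geq 2$ at any point other than the one given by the ball.

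To describe the extremal configuration, write $B_R$ for the ball of radius $R$ and $j^2=\lambda_1(B_1)$. For $R\le j$ set $\cT_n(R)=T_1(B_R)$. For $R>j$ there are a unique $a\in(0,R)$ and unique radial functions $u,\phi$ such that
\begin{equation}\label{radial}
\begin{gathered}
\Delta u=-1,\qquad \Delta\phi=-\phi,\qquad \phi>0\qquad\text{for } a<r<R,\\
u(R)=\phi(R)=0,\qquad u(a)=\phi(a)=1,\qquad u'(a)=\phi'(a)
\end{gathered}
\end{equation}
(Lemma \ref{A1}). Extend $u$ and $\phi$ by $1$ on $B_a$ and set
\[
\cT_n(R)=\int_{B_R}u\,dx .
\]
The function $u$ is the mean lifetime of a Brownian particle which is killed at unit rate in the core $B_a$, partly absorbed on $\partial B_a$, and stopped on $\partial B_R$. Each of our theorems gives a meaning of $R$ for which
\begin{equation}\label{main}
T_1(\Omega)\le\lambda^{-1-n/2}\,\cT_n\big(\sqrt\lambda\,R\big).
\end{equation}

\begin{theorem}\label{thm1}
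Inequality \eqref{main} holds for every open set $\Omega\subset B_R$ with $\lambda_1(\Omega)\ge\lambda$. It is sharp for every $\lambda\ge j^2/R^2$: there are smoothly bounded domains $\Omega_i\subset B_R$ with $\lambda_1(\Omega_i)\to\lambda$, $|\Omega_i|\to|B_R|$ and $|\partial\Omega_i|\to|\partial B_R|$ for which $T_1(\Omega_i)$ tends to the right side of \eqref{main}.
\end{theorem}

Our main results are isoperimetric: the ball is the best container. The first is the sharp form of \eqref{polya}.

\begin{theorem}\label{thm2}
For every $n\ge2$ there is a constant $R_n$ with the following property. Let $D\subset\R^n$ be a bounded convex domain or, if $n=2$, a bounded simply connected domain, and suppose $|D|=|B_R|$. If $\sqrt\lambda\,R\ge R_n$, then \eqref{main} holds for every open set $\Omega\subset D$ with $\lambda_1(\Omega)\ge\lambda$. Moreover, as $R\to\infty$,
\begin{equation}\label{expansion}
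\cT_n(R)=|B_R|-\Big(\frac\theta2-\frac{\theta^3}{12}\Big)|\partial B_R|+O(R^{n-2}),
\end{equation}
where $\theta=2.0815\ldots$ is the root of $1-\theta\cot\theta=\theta^2/2$ in $(\pi/2,\pi)$.
\end{theorem}

The coefficient in \eqref{expansion} is $0.289\ldots$. When size is measured by surface area, no restriction on $\lambda$ is needed in the physical dimensions:

\begin{theorem}\label{thm3}
Let $n=2$ or $3$. Inequality \eqref{main} holds for every bounded open set $\Omega$ with $\lambda_1(\Omega)\ge\lambda$ whose convex hull has surface area at most $|\partial B_R|$.
\end{theorem}

Together with the inequality of Kohler-Jobin, this determines several diagrams completely.

\begin{corollary}\label{cor}
Let $n=2$ or $3$. Consider the domains of diameter at most $2$, or the domains whose convex hull has surface area at most $|\partial B_1|$, or the smoothly bounded planar domains of perimeter at most $2\pi$. In each case the closure of the set of pairs $(\lambda_1(\Omega),T_1(\Omega))$ is
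\[
\big\{(\lambda,T):\ \lambda\ge j^2,\ \ \cT_n(j)\le\lambda^{1+n/2}\,T\le\cT_n(\sqrt\lambda)\big\}.
\]
\end{corollary}

In Theorem \ref{thm2} the holes of $\Omega$ are counted in the volume. We expect \eqref{main} to hold for all $\lambda$ under the sole assumption $|\Omega|=|B_R|$, and Theorem \ref{thm1} shows that no smaller bound is possible. We have not proved this, nor have we proved Theorem \ref{thm3} for $n\ge4$ and all $\lambda$.

The proofs have two ingredients. The first is an extension of \eqref{polya} which bounds $T_1(\Omega)$ for all $\Omega\subset D$ at once, in terms of a trial function on $D$. Comparisons of eigenvalues and torsion for nested domains go back to Bucur \cite{Bu}. We build the trial function from the Hele-Shaw flow in $D$, in its formulation as a family of obstacle problems \cite{EJ}. The second ingredient is a monotonicity formula for the capacity of the shrinking Hele-Shaw bubble. It is modelled on the estimates for inner parallel sets in \cite{PW} and \cite{BuFNT}. Its proof uses integrals over level sets of a harmonic function, in the spirit of \cite{La} and \cite{AM}. Perforated domains and their limiting potentials were already used for this problem in \cite{BFNT}, \cite{BBP} and \cite{BBG}.

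Section \ref{Background} fixes notation and collects the facts we need about obstacle problems. The theorems and the corollary are proved in Section \ref{Proofs}. Section \ref{Div} records what remains true for divergence form operators on manifolds. Three lemmas about the radial problem \eqref{radial} are proved in the appendix.

\section{Background and notation}\label{Background}

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2$, and $\sigma=|\partial B_1|$. For a bounded open set $\Omega$, let $G_\Omega h\in H_0^1(\Omega)$ be the solution of $-\Delta g=h$ in $\Omega$, extended by zero. Then $G_\Omega$ is symmetric, $T_1(\Omega)=\langle1,G_\Omega1\rangle$, and $\langle h,G_\Omega h\rangle\le\|h\|^2/\lambda_1(\Omega)$.

Let $D$ be a smoothly bounded domain and let $s_D=\max G_D1$. For $s>0$ let $v_s$ minimize $\int_D(|\nabla v|^2-2v)\,dx$ among all $v\in H_0^1(D)$ with $v\le s$, and put $K_s=\{v_s=s\}$. It is standard \cite{Fr} that $v_s\in C^1(\overline D)$, that $K_s$ is compact, and that
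\[
-\Delta v_s=1_{D\setminus K_s},\qquad 0\le v_{s'}-v_s\le s'-s\quad(s<s').
\]
The sets $K_s$ decrease with $s$ and increase with $D$. They have positive measure for $s<s_D$ and are empty for $s>s_D$.

Let $\kappa_s$ be the capacitary potential of $K_s$ in $D$ and $c(s)=\|\nabla\kappa_s\|^2$ its capacity. Both are nonincreasing in $s$. The measure $-\Delta\kappa_s$ is carried by $K_s$ and has mass $c(s)$, so
\begin{equation}\label{gram}
\langle\nabla\kappa_s,\nabla\kappa_t\rangle=c(\max\{s,t\}).
\end{equation}
For $s<s'$ the quotient $(v_{s'}-v_s)/(s'-s)$ is superharmonic, at most $1$, equal to $1$ on $K_{s'}$, and harmonic off $K_s$. It therefore lies between $\kappa_{s'}$ and $\kappa_s$. Hence $v_s=\int_0^s\kappa_t\,dt$ and, on applying $-\Delta$, $|D\setminus K_s|=\int_0^sc(t)\,dt$.

Put $\vartheta(x)=\sup\{s:x\in K_s\}$. Then $\{\vartheta<s\}=D\setminus K_s$, so $\vartheta$ has distribution $c(s)\,ds$. Moreover, for every bounded Borel function $g$,
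\begin{equation}\label{green}
G_D[g(\vartheta)]=\int_0^\infty g(s)\kappa_s\,ds .
\end{equation}
Indeed, we have just seen this for $g=1_{[0,s)}$, and the general case follows by linearity and bounded convergence.

We call a smoothly bounded domain $D$ a \emph{frame} if it is uniformly convex, or if it is planar and simply connected. Frames have the following two properties.

\smallskip
(F1) \emph{For almost every $s<s_D$, the set $K_s$ is the closure of a smoothly bounded open set.}

\smallskip
(F2) \emph{For such $s$ and almost every $t\in(0,1)$, the level set $\Sigma_t=\{\kappa_s=t\}$ is smooth, and the sum $H$ of its principal curvatures satisfies}
\begin{equation}\label{mink}
\int_{\Sigma_t}H\,dS\ge(n-1)\,\sigma\big(|\Sigma_t|/\sigma\big)^{\frac{n-2}{n-1}} .
\end{equation}

Suppose first that $D$ is convex. Then $K_s$ is convex \cite{FP}, \cite{Ka}. It has interior points, hence positive density at every boundary point, and so its boundary is smooth \cite{Ca}, \cite{KN}. The capacitary potential of a convex ring has convex level sets and no critical points \cite{Le}, and \eqref{mink} is an Alexandrov--Fenchel inequality \cite{Sc}.

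In the plane, (F1) is Monneau's theorem that the free boundary has no singular points for almost every $s$ \cite{Mo} (see also \cite{FRS}). If $D$ is simply connected, each component of a regular level set bounds a disc in $D$, and $\kappa_s\ge t$ on this disc by the minimum principle. Each component thus has total curvature $2\pi$, which gives \eqref{mink}.

In both cases every component of $D\setminus K_s$ reaches $\partial D$, since $s-v_s$ is subharmonic. By Hopf's lemma, $\nabla\kappa_s$ does not vanish on the boundary of $D\setminus K_s$.

Finally we consider $D=B_R$. Put
\[
\ell(r)=r^{n-1}\int_r^Rt^{1-n}\,dt,\qquad s(r)=\int_r^R\ell(t)\,dt=\int_r^R\frac{t^n-r^n}{n\,t^{n-1}}\,dt .
\]
Then $\vartheta(x)=s(|x|)$, and $K_s=\overline{B_b}$ where $s(b)=s$. We write $c_R(s)$ for the capacity, so that $c_R(s)=\sigma/\int_b^Rt^{1-n}dt$ for $s<R^2/2n$ and $c_R(s)=0$ otherwise. Differentiation gives
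\begin{equation}\label{ballode}
\partial_sc_R(s)=-\frac{c_R(s)^3}{(\sigma b^{n-1})^2}.
\end{equation}
It also gives $\partial_Rc_R(s)>0$, this inequality being equivalent to $\int_b^Rt^{n-1}dt>b^{2n-2}\int_b^Rt^{1-n}dt$. Thus $R\mapsto c_R(s)$ is an increasing diffeomorphism of $(\sqrt{2ns},\infty)$ onto $(0,\infty)$. By scaling and Taylor expansion,
\begin{equation}\label{ballasym}
c_R(s)=\frac{\sigma R^{n-1}}{\sqrt{2s}}\,E\Big(\frac{\sqrt s}R\Big),
\end{equation}
where $E$ is smooth near $0$ and $E(0)=1$.

\section{Proofs}\label{Proofs}

We begin with the extension of P\'olya's inequality. The choice $h=1$, $D=\Omega$ gives \eqref{polya}.

\begin{lemma}\label{trial}
Let $\Omega\subset D$ be bounded open sets with $\lambda_1(\Omega)\ge\lambda$. If $h\in L^\infty(D)$ satisfies $h\ge0$ and $G_Dh\le G_D1$, then
\begin{equation}\label{certificate}
T_1(\Omega)\le T_1(D)-\langle h,G_Dh\rangle+\lambda^{-1}\|h\|^2 .
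\end{equation}
\end{lemma}

\begin{proof}
Put $Q=G_D-G_\Omega$ and $w=G_D(1-h)\ge0$. The function $Q(1-h)$ is harmonic in $\Omega$ and differs from $w$ by an element of $H_0^1(\Omega)$. By the maximum principle it is nonnegative. Since $Q$ is symmetric,
\[
0\le\langle1+h,Q(1-h)\rangle=\langle1,Q1\rangle-\langle h,Qh\rangle .
\]
Hence $T_1(D)-T_1(\Omega)\ge\langle h,G_Dh\rangle-\langle h,G_\Omega h\rangle$, and the last term is at most $\lambda^{-1}\|h\|^2$.
\end{proof}

A bounded Borel function $f\ge0$ on $(0,\infty)$ will be called \emph{admissible} if $y(s)=\int_0^sf(t)\,dt$ satisfies $y(s)\le s$ for all $s$.

\begin{lemma}\label{transplant}
Let $D$ be smoothly bounded and let $f$ be admissible. Then $h=f(\vartheta)$ satisfies the hypotheses of Lemma \ref{trial}, and the right side of \eqref{certificate} equals
\begin{equation}\label{value}
\int_0^\infty\big(2s-2f(s)y(s)+\lambda^{-1}f(s)^2\big)\,c(s)\,ds .
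\end{equation}
\end{lemma}

\begin{proof}
For $t\in(0,1)$ the set $\{s:\kappa_s(x)>t\}$ is a bounded interval with endpoints $0$ and, say, $e(t)$. By \eqref{green},
\[
G_D(1-h)(x)=\int_0^\infty(1-f(s))\kappa_s(x)\,ds=\int_0^1\big(e(t)-y(e(t))\big)\,dt\ge0 .
\]
By \eqref{gram} and \eqref{green},
\[
\langle h,G_Dh\rangle=\iint f(s)f(t)\,c(\max\{s,t\})\,ds\,dt=2\int_0^\infty fy\,c\,ds .
\]
The case $f=1$ gives $T_1(D)=2\int sc\,ds$. Finally $\|h\|^2=\int f^2c\,ds$.
\end{proof}

By scaling, we take $\lambda=1$ in the proofs of the three theorems. For $R>j$ define the profile $f_R$ by $f_R(s(r))=\phi(r)$ for $a\le r\le R$, and $f_R(s)=1$ for $s\ge s_*:=s(a)$. By Lemma \ref{A1} it is admissible, and its primitive satisfies $y(s)=s$ for $s\ge s_*$. Put
\[
\Theta_R=2s-2f_Ry+f_R^2,
\]
so that $\Theta_R=1$ on $[s_*,\infty)$. For $R\le j$ we take $f_R=0$ and $\Theta_R=2s$. The two lemmas give
\begin{equation}\label{bound}
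T_1(\Omega)\le\int_0^\infty\Theta_R(s)\,c(s)\,ds
\end{equation}
for every $R$, every smoothly bounded $D$, and every open $\Omega\subset D$ with $\lambda_1(\Omega)\ge1$.

\begin{proof}[Proof of Theorem \ref{thm1}]
We claim that
\begin{equation}\label{ballvalue}
\int_0^\infty\Theta_R(s)\,c_R(s)\,ds=\cT_n(R),
\end{equation}
which together with \eqref{bound} proves the inequality. For $R\le j$ both sides equal $T_1(B_R)$.

Let $R>j$, put $p=\phi'(a+)>0$, and consider the measure
\[
\mu=1_{B_a}\,dx+p\,dS|_{\partial B_a}.
\]
By \eqref{radial},
\[
-\Delta u+\mu u=1,\qquad-\Delta\phi+\mu\phi=\phi\qquad\text{in }B_R .
\]
Testing each equation with the solution of the other gives $\int u\phi=\int\phi$. On $B_R$ the trial function $f_R(\vartheta)$ is $\phi$. The function $w=u-\phi$ is $C^1$ and satisfies $-\Delta w=1-\phi$, so $w=G_{B_R}(1-\phi)$. The right side of \eqref{certificate} is therefore
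\[
\langle1+\phi,w\rangle+\|\phi\|^2=\int w+\int u\phi=\int u ,
\]
and \eqref{ballvalue} follows from Lemma \ref{transplant}.

For $R=j$ the ball itself gives equality. For $R>j$ the Dirichlet operator $-\Delta+\mu$ on $B_R$ has torsional rigidity $\cT_n(R)$. Its principal eigenvalue is $1$, because $\phi>0$. Both quantities are limits of those for the piecewise constant potentials
\[
1_{B_a}+p\,\varepsilon^{-1}1_{B_{a+\varepsilon}\setminus B_a}.
\]
By homogenization \cite{CM}, \cite{DM}, the resolvent for such a potential is the norm limit of Green operators of domains obtained by deleting finitely many disjoint small balls from $B_R$, whose total volume and surface area tend to zero. A diagonal sequence gives the domains $\Omega_i$.
\end{proof}

After a slight dilation of $\Omega_i$ we see that $\cT_n(R)$ is the supremum of $T_1(\Omega)$ over $\Omega\subset B_R$ with $\lambda_1(\Omega)\ge1$. In particular $\cT_n$ is nondecreasing. It is continuous for $R>j$ by Lemma \ref{A1}, and at $R=j$ because $T_1(B_j)\le\cT_n(R)\le T_1(B_R)$.

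To pass from balls to other containers we must compare $c$ with $c_R$. For $0<s<s_D$ define $\varrho(s)>\sqrt{2ns}$ by
\[
c(s)=c_{\varrho(s)}(s),
\]
and put $\varrho(s)=0$ for $s\ge s_D$. For a ball, $\varrho(s)$ equals the radius for all $s<s_D$.

\begin{proposition}\label{monotone}
If $D$ is a frame, then $\varrho$ is nonincreasing and $\sigma\varrho(s)^{n-1}\le|\partial D|$ for all $s>0$.
\end{proposition}

\begin{proof}
Fix $s<s_D$ as in (F1) at which the monotone function $c$ is differentiable. Write $\kappa=\kappa_s$, $C=c(s)$, and let $\gamma$ be the limit of $|\nabla\kappa|$ on $\partial K_s$ from outside. Thus $-\Delta\kappa=\gamma\,dS|_{\partial K_s}$.

\smallskip
\emph{Step 1: $-c'(s)\ge\int_{\partial K_s}\gamma^3\,dS$.} For small $\varepsilon>0$ put
\[
\xi=\kappa-\frac{v_{s+\varepsilon}-v_s}{\varepsilon}=\kappa-\frac1\varepsilon\int_s^{s+\varepsilon}\kappa_t\,dt .
\]
By \eqref{gram},
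\[
\|\nabla\xi\|^2=C-\frac2\varepsilon\int_s^{s+\varepsilon}c(t)\,dt+\frac2{\varepsilon^2}\int_s^{s+\varepsilon}(t-s)c(t)\,dt=-\frac\varepsilon3\,c'(s)+o(\varepsilon).
\]
On the other hand $-\Delta\xi=\gamma\,dS-\varepsilon^{-1}1_{K_s\setminus K_{s+\varepsilon}}$. Hence for every nonnegative Lipschitz function $g$ vanishing on $\partial D$,
\begin{equation}\label{dual}
\|\nabla\xi\|^2\ge2\int_{\partial K_s}g\gamma\,dS-\frac2\varepsilon\int_{K_s}g\,dx-\|\nabla g\|^2 .
\end{equation}
In $K_s$ take $g=(\varepsilon\gamma-d)_+^2/2\varepsilon$, where $d$ is the distance to $\partial K_s$ and $\gamma$ is evaluated at the nearest boundary point. Outside $K_s$ take $g$ to be $\varepsilon$ times a fixed smooth nonnegative extension of $\gamma^2/2$ that vanishes near $\partial D$. In normal coordinates the right side of \eqref{dual} is
\[
\varepsilon\Big(1-\frac13-\frac13\Big)\int_{\partial K_s}\gamma^3\,dS+O(\varepsilon^2).
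\]
This proves the claim.

\smallskip
\emph{Step 2: $c'(s)\le(\partial_sc_R)(s)$ at $R=\varrho(s)$.} On each level set $\Sigma_t$ the measure $C^{-1}|\nabla\kappa|\,dS$ has mass one. For $0\le t\le1$ define $S(t)$ and $\rho(t)$ by
\[
S(t)=\int_{\Sigma_t}|\nabla\kappa|\log|\nabla\kappa|\,dS,\qquad \sigma\rho(t)^{n-1}=Ce^{-S(t)/C},
\]
where $\Sigma_0=\partial D$ and $\Sigma_1=\partial K_s$. Jensen's inequality gives
\begin{equation}\label{jensen}
|\Sigma_t|\ge\sigma\rho^{n-1},\qquad
\int_{\Sigma_t}\frac{dS}{|\nabla\kappa|}\ge\frac{(\sigma\rho^{n-1})^2}{C},\qquad
\int_{\partial K_s}\gamma^3\,dS\ge\frac{C^3}{(\sigma\rho(1)^{n-1})^2}.
\end{equation}

Since $\kappa$ is harmonic in $D\setminus K_s$, we have $\operatorname{div}(\log|\nabla\kappa|\,\nabla\kappa)=H|\nabla\kappa|$ away from critical points. Critical points occur only in the planar case. There they are finite in number, and the vector field is continuous and belongs to $W^{1,1}$. By the divergence theorem and the coarea formula, $S$ is absolutely continuous and $S'(t)=\int_{\Sigma_t}H\,dS$. Now \eqref{mink} and the first inequality in \eqref{jensen} give
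\begin{equation}\label{rhoode}
-\rho'(t)\ge\sigma\rho(t)^{n-1}/C .
\end{equation}
Next, pairing $\kappa$ with $v_s$ gives $\int_{D\setminus K_s}\kappa\,dx=\langle\nabla\kappa,\nabla v_s\rangle=sC$. By the coarea formula and the second inequality in \eqref{jensen},
\begin{equation}\label{sC}
sC\ge\frac1C\int_0^1t\,\big(\sigma\rho(t)^{n-1}\big)^2\,dt .
\end{equation}

For the ball $B_{\varrho(s)}$ the numbers $s$ and $C$ are the same. The corresponding function $\rho^*(t)$ is the radius of the level set, and it satisfies \eqref{rhoode} and \eqref{sC} with equality. If $\rho(1)>\rho^*(1)$, then \eqref{rhoode} gives $\rho>\rho^*$ on $[0,1]$, which contradicts \eqref{sC}. Hence $\rho(1)\le\rho^*(1)$. The claim now follows from Step 1, the third inequality in \eqref{jensen}, and \eqref{ballode}.

\smallskip
\emph{Step 3.} The number $\varrho(s)$ is a smooth function of the pair $(s,c(s))$, increasing in the second variable, and $c$ is nonincreasing. Thus on each compact subinterval of $(0,s_D)$, $\varrho$ is the sum of a linear function and a nonincreasing one. By Step 2, $\varrho'\le0$ almost everywhere. It follows that $\varrho$ is nonincreasing.

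Suppose that $\varrho(s_0)=r>0$ for some $s_0$. Then $c\ge c_r$ on $(0,s_0)$, and by \eqref{ballasym}
\[
|D\setminus K_s|\ge(\sigma r^{n-1}+o(1))\sqrt{2s}\qquad(s\to0).
\]
On the other hand, comparison with interior balls of a fixed radius shows that $D\setminus K_s$ lies within distance $(1+o(1))\sqrt{2s}$ of $\partial D$. Hence $|D\setminus K_s|\le(|\partial D|+o(1))\sqrt{2s}$, and $\sigma r^{n-1}\le|\partial D|$.
\end{proof}

It suffices to prove Theorems \ref{thm2} and \ref{thm3} when $\Omega$ is contained in a frame $D$. Indeed, a convex domain, or a simply connected planar domain, is an increasing union of frames $D_i$. In the convex case these have smaller surface area. We have $\lambda_1(\Omega\cap D_i)\ge\lambda_1(\Omega)$ and $T_1(\Omega\cap D_i)\to T_1(\Omega)$, and $\cT_n$ is nondecreasing. In Theorem \ref{thm2} this step may require a slight increase of $R_n$.

\begin{proof}[Proof of Theorem \ref{thm3}]
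Let $D$ be a frame with $|\partial D|\le|\partial B_R|$. By Proposition \ref{monotone}, $c\le c_R$ almost everywhere. By Lemma \ref{A2}, $\Theta_R\ge0$. The result follows from \eqref{bound} and \eqref{ballvalue}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $D$ be a frame with $|D|=|B_R|$ and $R$ large. Put $W=1-\Theta_R$ and
\[
J(r)=\int_0^\infty W(s)\,c_r(s)\,ds .
\]
Since $\int c\,ds=|D|$, formulas \eqref{bound} and \eqref{ballvalue} read
\[
|D|-T_1(\Omega)\ge\int_0^\infty Wc\,ds,\qquad|B_R|-\cT_n(R)=J(R).
\]
We must show that $\int Wc\,ds\ge J(R)$.

Lemma \ref{A3} gives \eqref{expansion}. It also provides $\delta>0$ and $r_0$, depending only on $n$, such that for $R\ge r_0$ the function $W$ is supported in $[0,3]$, is bounded independently of $R$, and satisfies
\begin{equation}\label{partial}
\int_0^e(W-\delta)\,\partial_rc_r\,ds\ge0,\qquad0\le J'(r)\le\delta|\partial B_r|
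\end{equation}
for all $0\le e\le3$ and $r\ge r_0$.

Let $r_1=\max\{\varrho(3),r_0\}$ and
\[
c^+(s)=\big(c(s)-c_{r_1}(s)\big)_+=\int_{r_1}^\infty1_{\{\varrho(s)>r\}}\,\partial_rc_r(s)\,dr .
\]
By Proposition \ref{monotone}, for $r\ge r_1$ the set $\{s:\varrho(s)>r\}$ is empty or an interval with endpoints $0$ and $e\le3$. Hence \eqref{partial} and Fubini's theorem give
\[
\int_0^\infty Wc^+\,ds\ge\delta\int_0^\infty c^+\,ds\ge\delta\big(|B_R|-|B_{r_1}|\big)_+ .
\]

If $\varrho(3)\ge r_0$, then $c=c_{r_1}+c^+$ on $(0,3)$. By the bounds on $J'$ in \eqref{partial},
\[
\int_0^\infty Wc\,ds\ge J(r_1)+\delta\big(|B_R|-|B_{r_1}|\big)_+\ge J(R).
\]
If $\varrho(3)<r_0$, then $r_1=r_0$ and $0\le c-c^+\le c_{r_0}$. Thus
\[
\int_0^\infty Wc\,ds\ge\delta\big(|B_R|-|B_{r_0}|\big)-\|W\|_\infty|B_{r_0}| .
\]
This exceeds $J(R)=O(R^{n-1})$ as soon as $R$ is larger than a constant depending only on $n$.
\end{proof}

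\begin{proof}[Proof of Corollary \ref{cor}]
In each of the three classes the convex hull has surface area at most $|\partial B_1|$. For the diameter this follows from Cauchy's formula and the isodiametric inequality. Theorem \ref{thm3} therefore gives the upper bound for $T$. The isoperimetric and Faber--Krahn inequalities give $\lambda\ge j^2$. The lower bound $\lambda_1^{1+n/2}T_1\ge T_1(B_j)$ is the theorem of Kohler-Jobin \cite{KJ}.

Conversely, fix $\lambda\ge j^2$ and let $j/\sqrt\lambda\le R\le1$. After dilation by factors tending to $1$, the domains of Theorem \ref{thm1} belong to the given class. They approach the point $(\lambda,\lambda^{-1-n/2}\cT_n(\sqrt\lambda R))$. Since $\cT_n$ is continuous, these points fill the stated region.
\end{proof}

\section{Divergence form operators}\label{Div}

Euclidean geometry entered the argument only through the radial profile and Proposition \ref{monotone}. Let $M$ be a complete Riemannian manifold and $L=\operatorname{div}(A\nabla\,\cdot\,)$, where $A$ is smooth, symmetric and positive definite. Define $T_{1,L}$, $\lambda_{1,L}$, the obstacle problems and the capacities $c_L(s)$ as above, with $\int\langle A\nabla v,\nabla v\rangle\,dx$ in place of the Dirichlet integral. The proofs of \eqref{gram}, \eqref{green} and Lemmas \ref{trial} and \ref{transplant} use only the symmetry of the Green operator, the maximum principle, and the equation $-Lv_s=1_{D\setminus K_s}$. They apply without change and give:

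\begin{theorem}
Let $D\subset M$ be a smoothly bounded domain with compact closure and nonempty boundary. For every open set $\Omega\subset D$ and every admissible $f$,
\[
T_{1,L}(\Omega)\le\int_0^\infty\Big(2s-2f(s)y(s)+\frac{f(s)^2}{\lambda_{1,L}(\Omega)}\Big)c_L(s)\,ds .
\]
\end{theorem}

For $f=1$ and $\Omega=D$ this is the case $k=1$ of the inequality of \cite{DLM}. The spectral theorem gives $\int_\Omega\mathbb E^x[\tau^k]\,dx\le k!\,\lambda_1^{1-k}\,T_1(\Omega)$, so each of our bounds yields one for all exit time moments. We do not claim sharpness for $k\ge2$.

\section*{Appendix}

Here we establish the properties of the radial problem \eqref{radial} used in Section \ref{Proofs}. Differentiation shows that a radial function $g$ with $g(R)=0$ satisfies
\begin{equation}\label{intercept}
g(r)+\ell(r)g'(r)=\int_r^R(-\Delta g)\,\ell\,dt .
\end{equation}

\begin{applemma}\label{A1}
For $R>j$, problem \eqref{radial} has a unique solution, which depends smoothly on $R$. The function $\phi$ increases on $[a,\bar r]$ and decreases on $[\bar r,R]$ for some $\bar r\in(a,R)$, and $\phi'(a)>0$. The profile $f_R$ is admissible, and $y(s)=s$ for $s\ge s_*$.
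\end{applemma}

\begin{proof}
Since $\lambda_1(B_R)<1$ and points have zero capacity, there is an $a_0>0$ such that the shell $\{a_0<r<R\}$ has principal eigenvalue $1$. Let $\Phi>0$ be its radial eigenfunction. As $r^{n-1}\Phi'$ is strictly decreasing, $\Phi$ has a single critical point $\bar r$.

In \eqref{radial} we must have $a>a_0$ and $\phi=\Phi/\Phi(a)$, and $u$ is determined by its two boundary values. By \eqref{intercept}, the remaining condition $u'(a)=\phi'(a)$ is equivalent to
\[
N(a):=\int_a^R\big(\Phi(t)-\Phi(a)\big)\ell(t)\,dt=0 .
\]
We have $N(a_0)>0$, $N<0$ on $[\bar r,R)$, and $N'(a)=-\Phi'(a)s(a)<0$ on $(a_0,\bar r)$. So $N$ has exactly one zero in $(a_0,R)$; it is simple and lies in $(a_0,\bar r)$.

The equation $N(a)=0$ says that $\int_0^{s_*}(1-f_R)\,ds=0$. Since $1-f_R$ is first positive and then negative on $(0,s_*)$, it follows that $y(s)\le s$, with equality for $s\ge s_*$.
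\end{proof}

Write $f_R=1+\eta$. Since $f_R\ge0$ and $y\le s$, we have
\begin{equation}\label{Thetalow}
\Theta_R\ge2s-2sf_R+f_R^2=1+\eta^2-2\eta(s-1).
\end{equation}

\begin{applemma}\label{A2}
If $n=2$ or $3$, then $\Theta_R\ge0$ for every $R$.
\end{applemma}

\begin{proof}
We may assume $R>j$. Put $\bar s=s(\bar r)$. We first show that
\begin{equation}\label{sbar}
\bar s\le j^2/2n .
\end{equation}
Let $v$ be the radial solution of $\Delta v=1$ with $v(\bar r)=v'(\bar r)=0$, so that $v(R)=\bar s$. For $r\ge\bar r$ we have $0\le v'\le r/n$. Hence $v''\ge1/n$ and $v'^2\ge2v/n$.

Write the radial solution of $\Delta\psi=-\psi$, $\psi(0)=1$, as $\psi=F(r^2/2n)$. Then $\frac2nzF''(z)+F'(z)+F(z)=0$, and the first zero of $F$ is $j^2/2n$ and is simple. Up to this zero $F''>0$, since $F''(r^2/2n)$ is a positive multiple of $r^{-1-n/2}J_{n/2+1}(r)$. Thus $g=F(v)$ satisfies $\Delta g\ge-g$ up to its first zero. There the Wronskian $r^{n-1}(g'\phi-g\phi')$, which vanishes at $\bar r$, is nondecreasing. If \eqref{sbar} failed, $g$ would have a first zero in $(\bar r,R)$, and the Wronskian would be negative at that point. This proves \eqref{sbar}.

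Put $\alpha=\bar s-1$. By \eqref{sbar}, $\alpha<0.45$ if $n=2$ and $\alpha<0.65$ if $n=3$. The right side of \eqref{Thetalow} equals $(\eta-s+1)^2+s(2-s)$, so it is nonnegative for $s\le2$. Since $\Theta_R=1$ for $s\ge s_*$, it remains to treat $2<s<s_*$.

In this range $s>\bar s$, $\eta\ge0$, and $f_R\ge1+\eta$ on $[\bar s,s]$. By \eqref{intercept}, $y(\bar s)=f_R(\bar s)$. Hence
\[
s\ge y(s)\ge(1+\eta)(1+s-\bar s),
\]
that is, $\eta(s-\alpha)\le\alpha$. Therefore
\begin{equation}\label{etabound}
2\eta(s-1)\le\frac{2\alpha(s-1)}{s-\alpha}\le2\alpha .
\end{equation}
For $n=2$ the lemma follows from \eqref{Thetalow} and \eqref{etabound}.

For $n=3$ we have $\Phi=\sin(R-r)/r$. Put $d=R-a\in(0,\pi)$. The formula for $s(a)$, and \eqref{intercept} at $r=a$, give
\[
s_*=\frac{d^2}6\Big(1+\frac{2a}R\Big),\qquad s_*=\frac aR\,(1-d\cot d).
\]
Eliminating $a/R$, we find $1/s_*=6/d^2-2/(1-d\cot d)$. A comparison of coefficients shows that
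\[
1-d\cot d=\sum_{k\ge1}\frac{2\zeta(2k)}{\pi^{2k}}d^{2k}\ge\sum_{k\ge1}\frac5{15^k}d^{2k}=\frac{5d^2}{15-d^2};
\]
the coefficients agree for $k=1,2$, and $(15/\pi^2)^k>5/2$ for $k\ge3$. Hence $s_*\le5/2$. If $\eta\le1/3$, then $2\eta(s-1)\le1$. If $\eta>1/3$, the first inequality in \eqref{etabound} gives
\[
2\eta(s-1)\le\frac{1.3\cdot1.5}{1.85}<\frac{10}9<1+\eta^2 .
\]
In either case \eqref{Thetalow} shows that $\Theta_R\ge0$.
\end{proof}

\begin{applemma}\label{A3}
For every $n\ge2$ the expansion \eqref{expansion} holds. There are $\delta>0$ and $r_0$ such that, for $R\ge r_0$, the function $W=1-\Theta_R$ is supported in $[0,3]$, is bounded independently of $R$, and satisfies \eqref{partial}.
\end{applemma}

\begin{proof}
In the variable $d=R-r$ the radial equations depend smoothly on $1/R$. At $1/R=0$ we have $\Phi=\sin d$, $\ell=d$ and $s=d^2/2$, and the equation $N=0$ becomes
\[
\sin d-d\cos d=\tfrac12d^2\sin d .
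\]
This equation has a single root $\theta$ in $(\pi/2,\pi)$. The root is simple, and $2.08<\theta<2.09$. Hence $R-a=\theta+O(1/R)$ and $s_*<3$ for large $R$. Moreover, uniformly in $s$,
\[
W(s)=W_\infty(\sqrt{2s})+O(1/R),
\]
where $W_\infty(d)=0$ for $d\ge\theta$, and for $d\le\theta$
\[
W_\infty(d)=1-d^2-\beta^2(2d\sin d\cos d-\sin^2d),\qquad\beta=\frac1{\sin\theta}<1.15 .
\]
For $d\le\theta$ we have
\[
I(d):=\int_0^dW_\infty=d-\frac{d^3}3-\beta^2\cos d\,(\sin d-d\cos d).
\]
Using $\cot\theta=1/\theta-\theta/2$ we obtain $I(\theta)=\theta/2-\theta^3/12>0.27$. By \eqref{ballasym},
\[
J(R)=\sigma R^{n-1}\big(I(\theta)+O(1/R)\big),
\]
which is \eqref{expansion}.

We claim that $I(d)\ge2\delta d$ on $[0,\sqrt6]$ for some $\delta>0$. For $d\le\pi/2$ we use $\sin d-d\cos d\le d^3/3$, $\cos d\le\pi/2-d$ and $\beta^2<4/3$ to get
\[
\frac{I(d)}d\ge1-\frac{d^2}3\Big(1+\frac43\Big(\frac\pi2-d\Big)\Big)\ge1-\frac{(1+2\pi/3)^3}{36}>\frac16 .
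\]
For $\pi/2\le d\le\theta$ the limiting profile is $\beta\sin d=1+\eta$ with $0\le\eta<0.15$, and $s-1<1.19$. So \eqref{Thetalow} gives $W_\infty<0.36$ there, and
\[
I(d)>0.27-0.36\cdot0.52>0.08 .
\]
Finally $I(d)=I(\theta)$ for $d\ge\theta$. This proves the claim.

By \eqref{ballasym}, uniformly for $s\le3$,
\[
\partial_rc_r(s)=\frac{(n-1)\sigma r^{n-2}}{\sqrt{2s}}\big(1+O(1/r)\big).
\]
Hence, for $e\le3$ and $d=\sqrt{2e}$,
\[
\int_0^e(W-\delta)\,\partial_rc_r\,ds=(n-1)\sigma r^{n-2}\Big(I(d)-\delta d+O\Big(\frac dR+\frac dr\Big)\Big).
\]
This is nonnegative when $R$ and $r$ are large. Taking $e=3$ gives $J'(r)\ge0$. Since $J'(r)=O(r^{n-2})$ uniformly in $R$, we also have $J'(r)\le\delta\sigma r^{n-1}$ for large $r$.
\end{proof}

\end{document}
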